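\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}

\title{Testing sets for sparse tropical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle {\footnotesize \emph{\textbf{Abstract.---} A subset of $\mathbb{Q}^n$ is a universal testing set if it lies on no tropical hypersurface with at most $k$ monomials. Grigoriev and Podolskii showed that the minimal size of such a set has order $kn$, with a gap of a factor two between their bounds for $n\geq 3$. We prove that it lies between $n(k-1)+1$ and $(n+1)(k-1)$. So it is asymptotic to $n(k-1)$ as $n$ grows, uniformly in $k\geq 2$. The lower bound is the exact value for $k=3$, and the upper bound is the exact number of points needed if the points are general and $n\geq 2$. \\ \\
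\indent \textbf{MSC 2020.---} 14T10, 14T15, 52A39, 05B35}}
\\ ${}$

\section{Introduction}

Let $n\geq 1$ and $k\geq 2$ be integers. A \textit{tropical polynomial} over $\mathbb{Q}$ in $n$ variables with $m\geq 1$ monomials is an expression $$F(x)=\max_{i\in\{1,\ldots,m\}}\,\{c_i+a_i\cdot x\},$$ where the coefficients $c_i$ are rational numbers and the exponents $a_i$ are pairwise distinct elements of $(\mathbb{Z}_{\geq 0})^n$. The \textit{tropical hypersurface} $\mathcal{T}(F)\subset\mathbb{R}^n$ consists of the points where at least two monomials reach the maximum. A finite set $S\subset\mathbb{Q}^n$ is a \textit{universal testing set} for $k$ monomials, or a \textit{$k$-testing set} for short, if there is no tropical polynomial $F$ with at most $k$ monomials such that $S\subset\mathcal{T}(F)$. The exponents of $F$ are not fixed and its degree is not bounded. We write $\tau(k,n)$ for the minimal size of a $k$-testing set.

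For ordinary polynomials over $\mathbb{Q}$, the analogous number equals $k$, whatever the number of variables. This fact underlies identity testing and interpolation of sparse polynomials (see \cite{GrKa,BOTi}). Grigoriev and Podolskii \cite{GrPo} proved that $k$ is also the tropical answer if points with irrational coordinates are allowed. For rational points, they found that the answer depends on $n$ and that
\begin{equation} \label{eq old}
\frac{(n+1)(k-1)+1}{2}\;\leq\;\tau(k,n)\;\leq\;(n+1)k+1.
\end{equation}
They showed that $\tau(k,2)=2k-1$ and left the case $n\geq 3$ open. To our knowledge, (\ref{eq old}) has not been improved since.

A lower bound for $\tau(k,n)$ is an interpolation theorem: one has to pass a hypersurface with few monomials through an arbitrary set of points. If the $k$ exponents are given and the coefficients are unknown, the tropical Cramer rule \cite[Theorem 5.3]{RGST} does this for $k-1$ points. We fix the coefficients and solve for the exponents.

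\begin{theorem} \label{thm interpolation}
Let $S\subset\mathbb{R}^n$ be a set of at most $n(k-1)$ points, and let $o\in\mathbb{R}^n$ be a point that lies in no proper affine subspace spanned by points of $S$. Then for all $c_1,\ldots,c_k\in\mathbb{R}$ there exist affine functions $g_1,\ldots,g_k$ on $\mathbb{R}^n$ with $g_i(o)=c_i$, such that for each $p\in S$ the maximum of $\{g_i(p)\}_{i=1,\ldots,k}$ is attained for at least two indices.
\end{theorem}

No assumption of general position is made on $S$. If the $c_i$ are pairwise distinct, then so are the $g_i$. This excludes the useless solutions in which two functions tie everywhere. A count of $n$ points per region also occurs in a theorem of Dumitrescu, Har-Peled and T\'oth \cite{DHT}: the convex hull of $s$ points in $\mathbb{R}^n$ can be tiled by at most $\lceil (s-1)/n\rceil$ convex bodies that have none of the points in their interior. However, a convex tiling need not come from a tropical polynomial.

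If both the coefficients and the exponents vary, the hypersurfaces depend on at most $(n+1)(k-1)-1$ parameters. The next result says that this count is exact for general points.

\begin{theorem} \label{thm general}
Let $s\geq 1$ be an integer.
\begin{enumerate}
\item[(1)] If $s\geq (n+1)(k-1)$, there is a non-zero (ordinary) polynomial $\Phi$ on $(\mathbb{Q}^n)^s$ such that $\{p_1,\ldots,p_s\}$ is $k$-testing whenever $\Phi(p_1,\ldots,p_s)\neq 0$.
\item[(2)] If $s<(n+1)(k-1)$ and $n\geq 2$, there is a non-empty open set $U\subset(\mathbb{R}^n)^s$ such that $\{p_1,\ldots,p_s\}$ fails to be $k$-testing for every rational point $(p_1,\ldots,p_s)\in U$.
\end{enumerate}
\end{theorem}

These two theorems and one explicit configuration give our main result.

\begin{theorem} \label{thm main}
For all $n\geq 1$ and $k\geq 2$, we have $$n(k-1)+1\;\leq\;\tau(k,n)\;\leq\;(n+1)(k-1).$$ In particular, $\tau(k,n)/(n(k-1))$ tends to $1$ as $n\to\infty$, uniformly in $k$. Moreover, $\tau(3,n)=2n+1$ for all $n$.
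\end{theorem}

The two bounds differ by $k-2$, independently of $n$. We do not determine which of the $k-1$ remaining values is the right one when $n\geq 3$ and $k\geq 4$.

The problem is also stated in \cite{GrPo} in terms of the least number $\kappa(s,n)$ such that any $s$ points of $\mathbb{Q}^n$ lie on a tropical hypersurface with at most $\kappa(s,n)$ monomials. In this form, Theorem \ref{thm main} gives $$\left\lfloor\frac{s}{n+1}\right\rfloor+2\;\leq\;\kappa(s,n)\;\leq\;\left\lceil\frac{s}{n}\right\rceil+1$$ for all $s\geq 1$, where the previous upper bound was $\lceil 2s/(n+1)\rceil+1$. For example, $\kappa(s,n)=j+2$ whenever $(n+1)j\leq s\leq n(j+1)$.

The paper is organized as follows. In Section \ref{section interpolation}, we show that certain systems of tropical equations are solvable under a condition of Hall type (see Lemma \ref{lemma hall}), and we deduce Theorem \ref{thm interpolation}. In Section \ref{section testing}, we turn to general and special testing sets and prove Theorems \ref{thm general} and \ref{thm main}.

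\section{Tropical hypersurfaces through given points} \label{section interpolation}

A \textit{$k$-cover} of a finite set $S\subset\mathbb{R}^n$ is a list of pairwise distinct real affine functions $g_1,\ldots,g_m$, with $1\leq m\leq k$, whose maximum is attained at least twice at each point of $S$.

\begin{example} \label{ex peeling}
Any $n$ points lie on a hyperplane $\{h=0\}$, so they have the $2$-cover $h,-h$. Now suppose that $|S|>n$ and that no $n+1$ points of $S$ lie on a hyperplane. Let $A$ be the set of the $n$ vertices of a facet of $\conv(S)$, and let $\ell$ be an affine function that is zero on $A$ and negative on $S\setminus A$. Given a cover of $S\setminus A$ with maximum $f$, choose an affine function $g$ that agrees with $f$ on $A$. Adding $g+M\ell$ to the list, with $M$ large, gives a cover of $S$. By induction, any $n(k-1)$ points in general position have a $k$-cover.

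This argument breaks down for special configurations. If a facet is a square, there may be no affine function that agrees with $f$ on its four vertices. Taking a limit of covers of nearby general configurations does not repair the argument, because two of the functions may become equal in the limit.
\end{example}

We first check that covers by real functions describe the original problem.

\begin{lemma} \label{lemma rational}
A finite set $S\subset\mathbb{Q}^n$ is $k$-testing if and only if it has no $k$-cover.
\end{lemma}

\begin{proof}
If $S\subset\mathcal{T}(F)$, the monomials of $F$ form a cover of $S$. Conversely, let $g_1,\ldots,g_m$ be a $k$-cover. For each $p\in S$, fix two different indices $\alpha(p),\beta(p)$ for which the maximum is attained. The conditions $$g_{\alpha(p)}(p)=g_{\beta(p)}(p)\geq g_i(p)\qquad (p\in S,\ 1\leq i\leq m)$$ define a rational polyhedral cone in the space of $m$-tuples of affine functions. Its rational points are dense in it, and being pairwise distinct is an open condition. So we may assume that the $g_i$ have rational coefficients. After multiplying all of them by a positive integer and adding a common linear form, their slopes lie in $(\mathbb{Z}_{\geq 0})^n$. If two of them have the same slope, the smaller one never attains the maximum and we delete it. The remaining functions are the monomials of a tropical polynomial $F$ with $S\subset\mathcal{T}(F)$.
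\end{proof}

We will use two classical facts. The first is due to Horn \cite{Horn}; see \cite{Edm} for the version for matroids. For the second, see \cite[Section 5.1]{Schn}.
\begin{enumerate}
\item[(A)] A finite family of vectors $(v_j)$ can be partitioned into $r$ linearly independent subfamilies (possibly empty) if and only if $|J|\leq r\dim\langle v_j\,|\,j\in J\rangle$ for every set $J$ of indices.
\item[(B)] Let $Q_1,\ldots,Q_N$ be polytopes in $\mathbb{R}^N$. For $t_1,\ldots,t_N\geq 0$, the volume of $t_1Q_1+\ldots+t_NQ_N$ is a polynomial in $t_1,\ldots,t_N$. The coefficient of $t_1\cdots t_N$ is the \textit{mixed volume} $\MV(Q_1,\ldots,Q_N)$. It does not decrease when the $Q_j$ are replaced by polytopes containing them.
\end{enumerate}
The way we pass from a positive mixed volume to a solution in the next proof is the mixed cell argument of Huber and Sturmfels \cite{HuSt}. We give it in full, since our polytopes need not be integral and our heights need not be generic.

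\begin{lemma} \label{lemma hall}
Let $v_1,\ldots,v_s$ be vectors in a finite-dimensional real vector space $E$, and assume that $$|J|\leq (k-1)\dim\langle v_j\,|\,j\in J\rangle\quad\text{for all }J\subset\{1,\ldots,s\}.$$ Then for every matrix $(\gamma_{ij})\in\mathbb{R}^{k\times s}$ there exist linear forms $\lambda_1,\ldots,\lambda_k$ on $E$ such that, for each $j$, the maximum of $\{\gamma_{ij}+\lambda_i(v_j)\}_{i=1,\ldots,k}$ is attained for at least two indices.
\end{lemma}

\begin{proof}
We may assume that $s\geq 1$. By (A), there is a partition $B_1,\ldots,B_{k-1}$ of the index set such that each family $(v_j)_{j\in B_i}$ is linearly independent. We extend each of these families to a basis of $E$ and put $\gamma_{ij}=0$ for the new indices $j$. This only adds conditions, so we may assume that $s=N$, where $N=(k-1)\dim E$.

Let $W=E^{k-1}\cong\mathbb{R}^N$. For $i<k$, let $w_{ij}\in W$ have $i$-th component $v_j$ and all other components zero, and let $w_{kj}=0$. A linear form $\lambda$ on $W$ is a tuple $(\lambda_1,\ldots,\lambda_{k-1})$ of linear forms on $E$. If we set $\lambda_k=0$, then $\lambda(w_{ij})=\lambda_i(v_j)$ for all $i$ and $j$. Let $I_j(\lambda)$ be the set of indices $i$ for which $\gamma_{ij}+\lambda(w_{ij})$ is maximal, and put $$\Delta_j=\conv(w_{1j},\ldots,w_{kj}),\qquad Q_j(\lambda)=\conv(w_{ij}\,|\,i\in I_j(\lambda)).$$ We proceed in three steps. \\

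\noindent \textsf{Step 1}: $\MV(\Delta_1,\ldots,\Delta_N)>0$. \\
\textsf{Proof of step 1}:
For $j\in B_i$, let $u_j=w_{ij}$. Then $\Delta_j$ contains the segment $[0,u_j]$. The vectors $u_j$ with $j\in B_i$ form a basis of the $i$-th factor of $W$, so $u_1,\ldots,u_N$ is a basis of $W$. By (B), $$\MV(\Delta_1,\ldots,\Delta_N)\geq \MV([0,u_1],\ldots,[0,u_N])=|\det(u_1,\ldots,u_N)|,$$ and this number is positive. \hfill $\diamond$ \\

\noindent \textsf{Step 2}: $\MV(\Delta_1,\ldots,\Delta_N)=\sum\MV(Q_1,\ldots,Q_N)$, where the sum runs over the finitely many different tuples of the form $(Q_1(\lambda),\ldots,Q_N(\lambda))$. \\
\textsf{Proof of step 2}:
Define $\widehat{\Delta}_j$ and $\widehat{Q}_j(\lambda)$ in $W\times\mathbb{R}$ by replacing each $w_{ij}$ by $(w_{ij},\gamma_{ij})$. Since $v_j\neq 0$, the points $w_{1j},\ldots,w_{kj}$ are affinely independent, so $Q_j(\lambda)$ and $\widehat{Q}_j(\lambda)$ determine each other. Let $t_1,\ldots,t_N>0$. The linear form $(w,y)\mapsto\lambda(w)+y$ attains its maximum over $\sum_j t_j\widehat{\Delta}_j$ precisely on the face $\sum_j t_j\widehat{Q}_j(\lambda)$. As $\lambda$ varies, we obtain all upper faces, and the projection to $W$ maps their union bijectively onto $\sum_j t_j\Delta_j$. A face of a Minkowski sum is a sum of faces of the summands in only one way, so different tuples give different upper faces. It follows that $$\Vol\Big(\sum_{j=1}^N t_j\Delta_j\Big)=\sum_{(Q_1,\ldots,Q_N)}\Vol\Big(\sum_{j=1}^N t_jQ_j\Big).$$ The set of tuples does not depend on $t_1,\ldots,t_N$. So this is an identity of polynomials, and we can compare the coefficients of $t_1\cdots t_N$. \hfill $\diamond$ \\

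\noindent \textsf{Step 3}: There exists a linear form $\lambda$ with $|I_j(\lambda)|\geq 2$ for all $j$. \\
\textsf{Proof of step 3}:
By Steps 1 and 2, we have $\MV(Q_1(\lambda),\ldots,Q_N(\lambda))\neq 0$ for some $\lambda$. If $I_j(\lambda)$ were a singleton, $Q_j(\lambda)$ would be a point. The corresponding volume polynomial would then not involve $t_j$, and the mixed volume would be zero. \hfill $\diamond$
\end{proof}

A set of $n(k-1)$ points can violate the condition of Lemma \ref{lemma hall}, but only by having many points in a proper subspace. We will make all the functions vanish on those points and apply the lemma in the quotient.

\begin{proof}[Proof of Theorem \ref{thm interpolation}]
After a translation, we may assume that $o$ is the origin. For $J\subset S$, let $\langle J\rangle$ be its linear span and put $$\delta(J)=|J|-(k-1)\dim\langle J\rangle.$$ Choose $J_0\subset S$ with $\delta(J_0)$ maximal, taking $J_0=\emptyset$ if the maximum is zero.

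We claim that there is a linear form $\varphi$ on $\mathbb{R}^n$ with $\varphi(p)=1$ for all $p\in J_0$. If $J_0$ is empty, take $\varphi=0$. Otherwise $\delta(J_0)>0$, and $|J_0|\leq n(k-1)$ implies that $\dim\langle J_0\rangle<n$. So the affine hull of $J_0$ is a proper affine subspace. By the assumption on $o$ it does not contain the origin, and the claim follows.

Let $E=\mathbb{R}^n/\langle J_0\rangle$ and write $\bar{x}$ for the class of $x$ in $E$. For $J\subset S\setminus J_0$, the inequality $\delta(J\cup J_0)\leq\delta(J_0)$ reads $$|J|\leq (k-1)\big(\dim\langle J\cup J_0\rangle-\dim\langle J_0\rangle\big)=(k-1)\dim\langle \bar{p}\,|\,p\in J\rangle.$$ Hence Lemma \ref{lemma hall} applies to the family $(\bar{p})_{p\in S\setminus J_0}$ and the numbers $\gamma_{ip}=c_i(1-\varphi(p))$. Let $\lambda_1,\ldots,\lambda_k$ be the resulting linear forms and define $$g_i(x)=c_i(1-\varphi(x))+\lambda_i(\bar{x}).$$ Then $g_i(0)=c_i$. At a point of $J_0$, all $k$ functions are zero. At a point $p\in S\setminus J_0$, we have $g_i(p)=\gamma_{ip}+\lambda_i(\bar{p})$, so the maximum is attained at least twice by the choice of the $\lambda_i$.
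\end{proof}

\section{General and special testing sets} \label{section testing}

Let $Z_s\subset(\mathbb{R}^n)^s$ be the set of tuples $(p_1,\ldots,p_s)$ for which $\{p_1,\ldots,p_s\}$ has a $k$-cover. The following parameter count is a slight sharpening of the upper bound in (\ref{eq old}).

\begin{lemma} \label{lemma count}
If $s\geq (n+1)(k-1)$, then a non-zero polynomial with rational coefficients vanishes on $Z_s$.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_m$ be a $k$-cover of $\{p_1,\ldots,p_s\}$, so $2\leq m\leq k$. Each $p_j$ satisfies an equation $(g_{\alpha(j)}-g_{\beta(j)})(p_j)=0$ with $\alpha(j)\neq\beta(j)$. These equations are preserved if we subtract $g_m$ from all the functions and then divide them by one of their non-zero coefficients. After this normalization, $g_m=0$ and one coefficient equals $1$, which leaves $(n+1)(m-1)-1$ other coefficients.

The affine function $g_{\alpha(j)}-g_{\beta(j)}$ is non-zero and has a zero, so it is not constant. Therefore some coordinate of $p_j$ is a rational function of the other $n-1$ coordinates of $p_j$ and of the coefficients. There are finitely many choices for $m$, for the normalized coefficient, for the pairs $(\alpha(j),\beta(j))$ and for these coordinates. So $Z_s$ is contained in the union of the images of finitely many rational maps defined over $\mathbb{Q}$, each in at most $$s(n-1)+(n+1)(k-1)-1<sn$$ variables. The $sn$ components of such a map are algebraically dependent over $\mathbb{Q}$. Choose a non-zero relation for each map and take the product of these relations.
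\end{proof}

To see that this count is sharp, we choose the hypersurface first. We then place the points on it so that the functions can be recovered from the points one after another.

\begin{lemma} \label{lemma open}
If $n\geq 2$ and $s=(n+1)(k-1)-1$, then $Z_s$ has non-empty interior.
\end{lemma}

\begin{proof}
Write the points of $\mathbb{R}^n$ as $(x,y,z)$ with $x,y\in\mathbb{R}$ and $z\in\mathbb{R}^{n-2}$. Consider the $k$ distinct affine functions $$g_+=x,\qquad g_-=-x,\qquad g_j=2jy-j^2\quad (j=1,\ldots,k-2).$$ Note that $g_j=y^2-(y-j)^2$. Hence on the slab $|y-j|<1/2$ we have $g_j>g_i$ for all $i\in\{1,\ldots,k-2\}\setminus\{j\}$, and also $g_j>j^2-j\geq 0$.

Let $A_0$ consist of $n$ affinely independent points with $x=0$ and $y<0$. At these points, the maximum is attained by $g_+$ and $g_-$ only. For $j=1,\ldots,k-2$, let $A_j$ consist of $n$ affinely independent points of the hyperplane $\{g_+=g_j\}$ with $|y-j|<1/2$, together with the point $(-j^2,j,0)$. At the first $n$ points the maximum is attained by $g_+$ and $g_j$ only, and at the last point by $g_-$ and $g_j$ only. The last point is not on the hyperplane $\{g_+=g_j\}$, so $A_j$ is an affine basis of $\mathbb{R}^n$. In total, we have chosen $n+(n+1)(k-2)=s$ points.

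Now move all the points slightly, and let $A'_0,\ldots,A'_{k-2}$ be the resulting sets. There is a unique affine function $h$ that vanishes on $A'_0$ and in which $x$ has coefficient $1$. Put $g'_+=h$ and $g'_-=-h$. For $j\geq 1$, let $g'_j$ be the unique affine function that agrees with $|h|$ on $A'_j$. These functions depend continuously on the points, and they are the original functions if the points have not moved. For a small enough perturbation they are therefore pairwise distinct, and all strict inequalities between them at the chosen points persist. At each point, the two functions that attained the maximum before are still equal, by construction. So the perturbed set has a $k$-cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm general}]
By Lemma \ref{lemma rational}, a rational tuple gives a $k$-testing set if and only if it does not lie in $Z_s$. So (1) follows from Lemma \ref{lemma count}, and (2) follows from Lemma \ref{lemma open} if $s=(n+1)(k-1)-1$. For smaller $s$, we forget some of the points. This is an open map, and a cover of a set also covers its subsets.
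\end{proof}

For three monomials, a special configuration saves one point. Let $e_1,\ldots,e_n$ be the standard basis of $\mathbb{Q}^n$.

\begin{proposition} \label{prop cross}
The set $\{0,\pm e_1,\ldots,\pm e_n\}$ is $3$-testing.
\end{proposition}

\begin{proof}
Assume that this set has a $3$-cover, and let $g_1$ and $g_2$ attain the maximum at the origin. After subtracting $(g_1+g_2)/2$ from all the functions, we have $g_1=h$ and $g_2=-h$ for a non-zero linear form $h$, and the maximum at the origin is $0$. Take $i$ with $h(e_i)\neq 0$. The functions $g_1$ and $g_2$ differ at $e_i$ and at $-e_i$. So there is a third function $g_3$, and at both points it equals the larger of $g_1$ and $g_2$. Thus $g_3(e_i)=g_3(-e_i)=|h(e_i)|$. Since $g_3$ is affine, we get $g_3(0)=|h(e_i)|>0$, a contradiction. Now apply Lemma \ref{lemma rational}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
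Let $S\subset\mathbb{Q}^n$ have at most $n(k-1)$ points. Only finitely many affine subspaces are spanned by points of $S$, so there is a point $o$ as in Theorem \ref{thm interpolation}. Apply that theorem with $c_i=i$. The resulting functions are pairwise distinct because their values at $o$ are, so they form a $k$-cover of $S$. By Lemma \ref{lemma rational}, $S$ is not $k$-testing. Hence $\tau(k,n)\geq n(k-1)+1$.

A non-zero polynomial cannot vanish at all rational points, so Theorem \ref{thm general}(1) yields a $k$-testing set with at most $(n+1)(k-1)$ points. Together, the two bounds give $1<\tau(k,n)/(n(k-1))\leq 1+1/n$. Finally, Proposition \ref{prop cross} shows that the lower bound $2n+1$ is attained for $k=3$.
\end{proof}

\begin{remark}
The number $n(k-1)$ in Theorem \ref{thm interpolation} cannot be increased. Fix $o$ and pairwise distinct $c_1,\ldots,c_k$. Up to adding a common affine function that vanishes at $o$, the tuples $(g_1,\ldots,g_k)$ with $g_i(o)=c_i$ depend on $n(k-1)$ parameters. The proof of Lemma \ref{lemma count} then shows that they cannot cover $n(k-1)+1$ general points. So a better lower bound for $\tau(k,n)$, if there is one, has to let the coefficients vary together with the exponents.
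\end{remark}

\end{document}
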